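\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Fact}[Prop]{Fact}

\begin{document}

\title[Trefoil Cables Modulo Algebraic Knots]{A Short Proof of Wang's Theorem on Trefoil Cables Modulo Algebraic Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang showed that the $(k,2k-1)$-cables of the trefoil, $k\geqslant3$, generate a $\mathbb{Z}^\infty$ summand of the smooth concordance group modulo algebraic knots.
We give a short proof, starting from the formula for the Upsilon function of an $L$-space knot.
One dimension count handles all algebraic knots, and one inequality handles the cables.
\end{abstract}

\maketitle

\section{Introduction}

A knot is \emph{algebraic} if it is the link of a branch, that is, of an irreducible germ of a complex plane curve.
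Write $\mathcal{C}$ for the smooth concordance group and $\mathcal{C}_A$ for the subgroup that algebraic knots generate.
Let $J_k=(T_{2,3})_{k,2k-1}$ be the $(k,2k-1)$-cable of the right-handed trefoil.
Like algebraic knots, the $J_k$ are iterated torus knots with $L$-space surgeries. Nevertheless, Wang proved the following.

\begin{Thm}\label{main}\emph{(\cite[Theorems 1.1 and 3.8]{Wang})}
Suppose a subgroup $\mathcal{G}\subset\mathcal{C}$ contains $\mathcal{C}_A$ and every $J_k$ with $k\geqslant3$.
Then these $J_k$ form a basis of a $\mathbb{Z}^\infty$ direct summand of $\mathcal{G}/\mathcal{C}_A$.
In particular, $\mathcal{C}/\mathcal{C}_A$ is not finitely generated.
\end{Thm}

Wang's homomorphisms compare the jumps in slope of the Ozsv\'ath--Stipsicz--Szab\'o function $\Upsilon$ at $\frac2p$ and $\frac4p$, for odd $p$.
We keep these homomorphisms and his final triangularity argument. We replace the two steps that carry the work.

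The first step is to show that the two jumps agree for algebraic knots.
Wang deduces this from the decomposition of $\Upsilon$ into $\Upsilon$ functions of $(n,n+1)$-torus knots, due to Feller and Krcatovich~\cite{FK}.
That result rests in turn on a blow-up formula for semigroups of Bodn\'ar and N\'emethi~\cite[Proposition 5.2.4]{BN}.
The later obstruction of Tange~\cite{Tange} and Borodzik--Teragaito~\cite{BT} uses the same results.
We assume none of them. Instead we prove a version of the blow-up formula directly, by finding the rank of one linear map (Lemma~\ref{blowup}).
The method is borrowed from the proof of the Hoskin--Deligne length formula; see~\cite[Chapter 14]{HS}.

The second step is to find the jumps for $J_k$.
Here \cite{Wang} uses a cabling formula for formal semigroups, a theorem on the first singularity of $\Upsilon$, and a four-case estimate for the second singularity.
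A single inequality replaces all three (Lemma~\ref{cable}). The general cabling formulas of~\cite{Tange} are not needed either.

\emph{Remark.} The last sentence of Theorem~\ref{main}, taken alone, has a classical proof.
For $n\geqslant2$, the twist knot polynomial $nz^2-(2n-1)z+n$ is irreducible and symmetric.
By the Fox--Milnor condition, the parity of its exponent in $\Delta_K$ is a homomorphism on $\mathcal{C}$.
It vanishes on algebraic knots, whose Alexander polynomials are monic, so $\mathcal{C}/\mathcal{C}_A$ maps onto $\bigoplus_{n\geqslant2}\mathbb{Z}/2$.
The substance of the theorem is therefore the assertion about the $J_k$.

\section{Semigroups Under Blowing Up}

\subsection{Formal semigroups and their counting functions}

Let $K$ be an $L$-space knot of genus $g$, and normalize $\Delta_K$ to be a polynomial with constant term $1$.
It has degree $2g$, and its nonzero coefficients are alternately $1$ and $-1$~\cite{OS}. Hence
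$$\frac{\Delta_K(z)}{1-z}=\sum_{s\in S_K}z^s$$
for a set $S_K\subset\mathbb{Z}_{\geqslant0}$ containing $\mathbb{Z}_{\geqslant2g}$, called the \emph{formal semigroup} in~\cite{Wang}.
For $n\in\mathbb{Z}$ put
$$H_K(n)=\#\{s\in S_K\mid s<n\}.$$

By Hedden's theorem~\cite[Theorem 1.10]{Hedden}, a positive cable $K_{p,q}$ with $q\geqslant p(2g-1)$ is again an $L$-space knot.
In particular, the $J_k$ and all algebraic knots are $L$-space knots.

Now let $K$ be the link of a branch at the origin with primitive parametrization $(X(z),Y(z))$.
For $f\in\mathbb{C}[x,y]$, let $v(f)\in\mathbb{Z}_{\geqslant0}\cup\{\infty\}$ be the order of vanishing of $f(X(z),Y(z))$ at $z=0$.

\begin{Fact}\emph{(\cite{CDG,Wall})} $S_K$ is the set of finite values of $v$.\end{Fact}

Consider the ideals $I_n=\{f\mid v(f)\geqslant n\}$.
The quotient $I_s/I_{s+1}$ has dimension $1$ if $s\in S_K$ and is zero otherwise. Thus
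$$H_K(n)=\dim\mathbb{C}[x,y]/I_n.$$

\subsection{The blow-up formula}

After a linear change of coordinates we may assume $m:=v(x)<v(y)$.
The \emph{blow-up} of the branch is the branch $(X,Y/X)$ in the $(x,w)$-plane, where $y=xw$.
Its order function extends $v$ from $\mathbb{C}[x,y]$ to $\mathbb{C}[x,w]$.
Denote its link by $\widetilde K$ and its ideals by $\widetilde I_n\subset\mathbb{C}[x,w]$.
Finitely many blow-ups turn any branch into a smooth one, whose link is the unknot~\cite[Chapter 3]{Wall}.

\begin{Lem}\label{blowup}For every $n\in\mathbb{Z}$,
$$H_K(n)=\min_{j\geqslant0}\Big\{\tbinom{j+1}{2}+H_{\widetilde K}(n-jm)\Big\}.$$\end{Lem}

\textbf{Proof.} Let $\mathfrak{m}=(x,y)\subset\mathbb{C}[x,y]$, so that $\mathfrak{m}^j$ has codimension $\binom{j+1}{2}$.
Since $x^ay^b=x^{a+b}w^b$, division by $x^j$ defines a $\mathbb{C}[x]$-linear map
$$\phi_j\colon\mathfrak{m}^j\longrightarrow Q_j:=\mathbb{C}[x,w]/\widetilde I_{n-jm}.$$
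Division by $x^j$ lowers $v$ by $jm$, so the kernel is $\mathfrak{m}^j\cap I_n$. Therefore
$$H_K(n)\leqslant\dim\frac{\mathbb{C}[x,y]}{\mathfrak{m}^j\cap I_n}=\tbinom{j+1}{2}+\operatorname{rank}\phi_j\leqslant\tbinom{j+1}{2}+H_{\widetilde K}(n-jm).$$

As $I_n\neq0$, there is a largest $j\geqslant0$ with $I_n\subset\mathfrak{m}^j$.
For this $j$ the first inequality is an equality, and it remains to see that $\phi_j$ is onto.
Choose $f\in I_n$ whose homogeneous part $f_j$ of degree $j$ is nonzero.
Then $f/x^j$ vanishes in $Q_j$, and modulo $x$ it equals $f_j(1,w)$, a nonzero polynomial of degree at most $j$.
So $1,w,\dots,w^j$ span $Q_j/xQ_j$.
Since $x$ is nilpotent in $Q_j$, they generate $Q_j$ over $\mathbb{C}[x]$.
They are the images of $x^j,x^{j-1}y,\dots,y^j$, so $\phi_j$ is onto.
\hfill$\Box$

\section{Independence of the Trefoil Cables}

\subsection{Background on the Upsilon invariant}

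For a piecewise linear function $F$, let $\Delta F'(t)$ be its right slope minus its left slope at $t$. We use two standard results.

\begin{Thm}\label{properties}\emph{(\cite[Propositions 1.4 and 1.7, Corollary 1.12]{OSS})}
The map $K\mapsto\Upsilon_K$ is a homomorphism from $\mathcal{C}$ to the group of continuous piecewise linear functions on $[0,2]$ with finitely many pieces and integer slopes.
For $0<t<2$, the number $t\,\Delta\Upsilon_K'(t)$ is an even integer.
\end{Thm}

\begin{Prop}\emph{(\cite[Theorem 6.2]{OSS}, as reformulated in \cite{BL,BH})}
If $K$ is an $L$-space knot of genus $g$ and $0\leqslant t\leqslant2$, then
\begin{equation}\label{U}
U_K(t):=\Upsilon_K(t)+gt=\max_{0\leqslant n\leqslant2g}\{nt-2H_K(n)\}.
\end{equation}
\end{Prop}

The maximum is unchanged if $n$ runs over all of $\mathbb{Z}$, because $H_K(n)=0$ for $n\leqslant0$ and $H_K(n+1)=H_K(n)+1$ for $n\geqslant2g$.
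Note that $\Delta U_K'=\Delta\Upsilon_K'$.

\subsection{The jumps for algebraic knots}

We pass from $H_K$ to $\Upsilon_K$ by separating variables in a maximum, as in~\cite[Section 2]{FK}.

\begin{Prop}\label{algebraic}Let $p\geqslant3$ be odd. Every algebraic knot $K$ satisfies $\Delta\Upsilon_K'(\frac2p)=\Delta\Upsilon_K'(\frac4p)$.\end{Prop}

\textbf{Proof.} Substitute Lemma~\ref{blowup} into \eqref{U}, with $n$ running over $\mathbb{Z}$, and write $n=l+jm$:
\begin{align*}
U_K(t)&=\max_{l\in\mathbb{Z}}\{lt-2H_{\widetilde K}(l)\}+\max_{j\geqslant0}\sum_{i=1}^j(mt-2i)\\
&=U_{\widetilde K}(t)+\sum_{i\geqslant1}\max\{0,mt-2i\}.
\end{align*}
At $t\in(0,2)$, the slope of the last sum jumps by $m$ if $mt/2\in\mathbb{Z}$ and does not jump otherwise.
Since $p$ is odd, this condition reads $p\mid m$ both for $t=\frac2p$ and for $t=\frac4p$.
So $\Delta\Upsilon_K'(\frac2p)-\Delta\Upsilon_K'(\frac4p)$ is unchanged by blowing up. It is zero for the unknot, hence for $K$.
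\hfill$\Box$

\subsection{The jumps for the cables}

\begin{Lem}\label{cable}Let $k\geqslant3$ and $q=2k-1$. Then $\Delta\Upsilon_{J_k}'(\frac2q)=q$, and $\Delta\Upsilon_{J_k}'(t)=0$ at every other $t\in(0,\frac4q]$.\end{Lem}

\textbf{Proof.} Write $S,H,g$ for $S_{J_k},H_{J_k},g(J_k)$.
The satellite formula $\Delta_{J_k}(z)=\Delta_{T_{2,3}}(z^k)\Delta_{T_{k,q}}(z)$ gives $2g=kq-k+2<kq$ and
$$\frac{\Delta_{J_k}(z)}{1-z}=(1+z^{2k}+z^{3k}+z^{4k}+\cdots)(1+z^q+\cdots+z^{(k-1)q}).$$
So $q$ is the least positive element of $S$, and $S$ contains every nonnegative multiple of $k$ except $k$ itself.
Thus $H(n)=1$ for $0<n\leqslant q$, and the terms of \eqref{U} with $n\leqslant q$ have maximum $\max\{0,qt-2\}$.

For $n>q$, counting $q$ in place of the missing element $k$ gives $H(n)\geqslant n/k$.
Hence, for $q<n\leqslant2g$ and $t\leqslant\frac4q$,
$$\big(nt-2H(n)\big)-(qt-2)\leqslant\frac{4(n-q)}{q}-\frac{2n}{k}+2=\frac{2n}{kq}-2<0.$$
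There are finitely many such $n$, so the left side stays negative for $t$ slightly beyond $\frac4q$.
Therefore $U_{J_k}(t)=\max\{0,qt-2\}$ on $[0,\frac4q+\varepsilon]$ for some $\varepsilon>0$.
\hfill$\Box$

\emph{Remark.} In the March 2016 version of \cite{Wang}, Lemma 3.7 asserts that $\Upsilon_{J_k}$ is linear on $[\frac2q,\frac4{k+1}]$.
This interval is too long when $k\geqslant6$.
Indeed $H(2q)=4$, so the term $n=2q$ overtakes the term $n=q$ at $t=\frac6q<\frac4{k+1}$.
The theorem is unaffected, since Lemma~\ref{cable} is all that it requires.

\textbf{Proof of Theorem~\ref{main}.} Following~\cite{Wang}, for $i\geqslant3$ define
$$\lambda_i(K)=\frac1{2i-1}\Big(\Delta\Upsilon_K'\big(\tfrac2{2i-1}\big)-\Delta\Upsilon_K'\big(\tfrac4{2i-1}\big)\Big).$$
By Theorem~\ref{properties}, each of the two jumps is an integer whose double is divisible by the odd number $2i-1$, so $\lambda_i(K)\in\mathbb{Z}$.
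By the same theorem, $\lambda_i(K)=0$ for all but finitely many $i$.
Together with Proposition~\ref{algebraic}, this gives a homomorphism
$$\lambda=(\lambda_i)_{i\geqslant3}\colon\ \mathcal{G}/\mathcal{C}_A\longrightarrow\bigoplus_{i\geqslant3}\mathbb{Z}.$$

Lemma~\ref{cable} gives $\lambda_k(J_k)=1$.
It also gives $\lambda_i(J_k)=0$ for $i>k$, since $\frac2{2i-1}$ and $\frac4{2i-1}$ lie in $(0,\frac4{2k-1})$ and neither equals $\frac2{2k-1}$.
The vectors $\lambda(J_k)$ are thus triangular with diagonal entries $1$, so they form a basis of $\bigoplus_{i\geqslant3}\mathbb{Z}$.
Consequently the $J_k$ are linearly independent in $\mathcal{G}/\mathcal{C}_A$, and
$$\mathcal{G}/\mathcal{C}_A=\langle J_3,J_4,\dots\rangle\oplus\ker\lambda.$$
Taking $\mathcal{G}=\mathcal{C}$ gives the last assertion.
\hfill$\Box$

\end{document}
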